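\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}
\renewcommand\l{\lambda}
\renewcommand\L{\Lambda}
\renewcommand\O{\Omega}
\newcommand\s{\sigma}
\newcommand\p{\varphi}
\newcommand\e{\varepsilon}
\newcommand\C{{\mathbb C}}
\newcommand\cS{{\mathcal S}}
\newcommand\cK{{\mathcal K}}
\newcommand\cD{{\mathcal D}}
\newcommand\cW{{\mathcal W}}
\newcommand\ovl{\overline}
\renewcommand\Re{\operatorname{Re}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\step[1]{\smallskip\underline{Step #1}.}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Discrete spectra of perturbed normal operators]
{A necessary and sufficient Blaschke-type condition for the discrete spectra of perturbed normal operators}
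\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary compact set in the plane and $1<q<\infty$. For a normal operator whose spectrum and essential spectrum equal $E$, we find the least Schatten $q$-norm of a perturbation which creates a prescribed finite sequence of eigenvalues, up to a factor depending only on $q$. When $E$ does not split the plane, a sequence is a part of the discrete spectrum of an $\cS_q$-perturbation of a normal operator with spectrum $E$ if and only if $\sum H_q(\l)<\infty$, where $H_q$ is the greatest subharmonic minorant of $\dist^q(\cdot,E)$. If $q\ge2$, or $q$ exceeds the upper Minkowski dimension of $E$, this condition describes the discrete spectra exactly.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Blaschke \cite{Bla} has two halves. The zeros of a nontrivial bounded analytic function in the unit disk satisfy $\sum(1-|z_n|)<\infty$, and each sequence with this property is the zero set of such a function. The first half has many descendants in perturbation theory, where eigenvalues appear as zeros of a determinant, see \cite{bgk,dhk,fg,gk12}. Our goal is to obtain both halves for perturbations of normal operators.

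Let $E\subset\C$ be a nonempty compact set, $\O=\C\setminus E$, and $d(z)=\dist(z,E)$. Let $A_0$ be a normal operator with spectrum $E$ on a separable Hilbert space, and let $A=A_0+B$, where $B$ belongs to the Schatten--von Neumann ideal $\cS_q$. The discrete spectrum $\s_d(A)$ is viewed as a sequence, with repetitions according to algebraic multiplicity. The known results on it are mostly bounds of the form
\begin{equation}\label{kato}
\sum_{\l\in\s_d(A)}d^p(\l)\le C\|B\|_q^q .
\end{equation}
With $p=q$ this is due to Kato \cite{kat} for self-adjoint $A_0$ and $A$, and to Bouldin \cite{bol} for normal $A$ and $q\ge2$. For an arbitrary $B$, Hansmann proved it when $E$ is convex \cite{han11}, and when $A_0$ is self-adjoint and $q>1$ \cite{han13}. Favorov and Golinskii \cite{fg} took up the problem of general spectra. They call $E$ {\it $r$-convex} if $\O$ is a union of open disks of radius $r$, and for normal operators their result reads as follows.

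\smallskip
{\bf Theorem A}. If $E$ is $r$-convex, $\O$ is connected, $q\ge1$ and $\e>0$, then
$$\sum_{\l\in\s_d(A)}\min\{d^{q+1+\e}(\l),d^{q-\e}(\l)\}\le C(E,q,\e)\|B\|_q^q.$$

No bound \eqref{kato} can be uniform in $E$. A rank one perturbation of norm one turns the cyclic shift in $\C^n$ into a Jordan block, and so moves $n$ eigenvalues from the unit circle to the origin (cf. \cite{han11}). Without any assumption on $A_0$ there is no restriction on the rate of accumulation at all, even for rank one perturbations \cite{han26}.

We ask which sequences of eigenvalues do occur for normal $A_0$, and how large a perturbation has to be to create them. Throughout, $1<q<\infty$. For an open set $U$ let $h_U$ be the greatest subharmonic minorant of $d^q$ in $U$, and put $H_q:=h_\C$. Thus $0\le H_q\le h_U\le d^q$ in $U$. We write $D(x,t)$ for the open disk of radius $t$ centered at $x$.

\begin{definition}
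Let $\L$ be a finite nonempty sequence in $\O$. An operator carries $\L$ if it has a finite-dimensional invariant subspace on which its characteristic polynomial is $\prod_{\l\in\L}(z-\l)$. The cost of $\L$ is
$$\cK_q(\L):=\inf\Big\{\sum_jt_j^q+\sum_{\l\in\L}h_U(\l):\ \ \L\subset U=\bigcup_jD(x_j,t_j),\ \ x_j\in E\Big\},$$
where the infimum is taken over finite families of disks.
\end{definition}

Each disk is paid for once, however many eigenvalues it contains, and enlarging $U$ lowers the price $h_U$ of an individual eigenvalue. Our main result says that this balance gives the true size of the perturbation for every compact set.

\begin{theorem}\label{t1}
Let $E$ be an arbitrary compact set and $\L$ a finite nonempty sequence in $\O$. There is a constant $C_q$, depending only on $q$, with the following properties.
\begin{itemize}
\item[(i)] If $A_0$ is normal, $\s(A_0)\subset E$, $B\in\cS_q$, and $A_0+B$ carries $\L$, then
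$$\cK_q(\L)\le C_q\|B\|_q^q.$$
\item[(ii)] If $A_0$ is normal and $\s_{ess}(A_0)\supset E$, then there is a finite rank operator $B$ such that $A_0+B$ carries $\L$ and
$$\|B\|_q^q\le C_q\cK_q(\L).$$
\end{itemize}
\end{theorem}

For infinite sequences the covering disappears from the answer, and we arrive at the analog of Blaschke's theorem. Let $\kappa(E)$ be the upper Minkowski dimension of $E$.

\begin{theorem}\label{t2}
Let $\O$ be connected, and let $\L$ be a sequence in $\O$. There exist a normal operator $A_0$ with spectrum $E$ and $B\in\cS_q$ such that $\L$ is a part of $\s_d(A_0+B)$ if and only if
\begin{equation}\label{bl}
\sum_{\l\in\L}H_q(\l)<\infty .
\end{equation}
If $q\ge2$ or $q>\kappa(E)$, then under \eqref{bl} one can achieve $\s_d(A_0+B)=\L$. If $q\ge2$, then $A_0$ can be any prescribed normal operator with $\s(A_0)=\s_{ess}(A_0)=E$.
\end{theorem}

This determines the admissible exponents $p$, and more generally all admissible weights, for each $E$ with connected complement (Corollary \ref{cor}). In the setting of Theorem A, condition \eqref{bl} becomes $\sum d^q(\l)<\infty$. On the other hand, let $E$ consist of two segments meeting at the origin at a right angle. Then a sequence $\l_n\to0$ on the bisector is the discrete spectrum of a Hilbert--Schmidt perturbation precisely when $\sum|\l_n|^2/\log(2+1/|\l_n|)<\infty$.

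{\bf Remark}. We do not treat $q=1$, nor the non-normal operators $A_0$ admitted in \cite{fg}. For $q<2$ and $q\le\kappa(E)$ we do not know whether additional eigenvalues can always be avoided in Theorem \ref{t2}.

\smallskip
The proof of Theorem \ref{t1}(i) follows the determinant method of \cite{bgk,dhk,fg}, with subharmonic test functions as in \cite{kht}. We average the determinant over the coupling constant so that its logarithm vanishes outside a small set, and estimate it by Rumin's argument \cite{rum} in the form given by Frank \cite{fra}. For (ii) we sweep the eigenvalues onto the contact set of an obstacle problem. This set turns out to be sparse, a fact in the spirit of the Jones--Wolff theorem \cite{jw}. The perturbation is then built from H\"ormander's weighted estimate for $\bar\partial$ \cite{hor} and a sampling argument of Bernstein--Beurling type. The link between Cauchy transforms and rank one perturbations used in Section 5 is well known, see \cite{han13,hk}. An extremal superharmonic function also appears as the optimal eigenvalue term in Long's recent work on Matsaev-type trace inequalities \cite{long}.

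\section{Cells and coverings}

In Sections 2--4 the letters $C,c$ stand for positive constants which depend only on $q$. We denote by $m$ the planar Lebesgue measure, and by $kD$ the disk concentric with $D$ and $k$ times larger.

Let $r\ge0$ be a $1$-Lipschitz function on $\C$. Take a maximal disjoint family of disks $D(b_i,r_i/300)$, $r_i:=r(b_i)>0$. We call $D_i:=D(b_i,r_i/100)$ the {\it cells} of $r$. They cover $\{r>0\}$, and the disks $50D_i$ have bounded overlap. Whitney's partition of unity subordinate to $\{2D_i\}$ produces a {\it regularization} of $r$, that is, a Lipschitz function $\rho$, smooth on $\{r>0\}$, with
$$cr\le\rho\le r,\qquad|\nabla\rho|\le C,\qquad|\nabla^2\rho|\le C/r .$$
If $\Gamma$ is a circle of radius $t$ or the boundary of a square of side $t$, then
\begin{equation}\label{count}
\sum\{r_i^q:\ r_i\le kt,\ \dist(b_i,\Gamma)\le kr_i\}\le C(k,q)\,t^q ,
\end{equation}
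since at most $C(k)2^n$ of these cells have $r_i\asymp2^{-n}t$, and $q>1$.

Two facts from potential theory will be used repeatedly. By Jensen's formula, a nonnegative subharmonic function $\psi$ in $2D$ satisfies
\begin{equation}\label{mass}
\Delta\psi(D)\le C\sup\nolimits_{2D}\psi .
\end{equation}
Next, subtracting a Green potential, we see that for a real function $\psi$ in a disk of radius $t$
\begin{equation}\label{gauge}
|\Delta\psi|\le kt^{-2}\quad\Longrightarrow\quad|\psi-\Re p|\le k\ \text{ for some analytic }p .
\end{equation}

We call a compactly supported measure $w\ge0$ in $\O$ a {\it Frostman measure} if $w(D(x,t))\le Ct^q$ for all $x\in E$, $t>0$. Only disks centered on $E$ are tested. The following is a version of Frostman's lemma.

\begin{lemma}\label{lcover}
Each nonempty compact set $F\subset\O$ can be covered by finitely many disks $U_j=D(x_j,t_j)$, $x_j\in E$, so that $\sum t_j^q\le Cw(F)$ for some Frostman measure $w$ on $F$, and
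\begin{equation}\label{pack}
\sum\{t_j^q:\ t_j\le t,\ U_j\cap D(x,t)\ne\emptyset\}\le Ct^q,\qquad x\in\C,\ t>0 .
\end{equation}
\end{lemma}
\begin{proof}
Call a half-open dyadic square $Q$ of side $\ell(Q)$ admissible if $\dist(Q,E)\le\ell(Q)$. The parent of an admissible square is admissible. Fix a dyadic length $\ell_0>\operatorname{diam}(E\cup F)$. There are finitely many admissible squares $Q$ of side at most $\ell_0$ which meet $F$. Going from the smaller ones to the larger, we assign to each of them a family $\mathcal C_Q$ of admissible subsquares covering $F\cap Q$, and a measure $w_Q$ on $F\cap Q$ of mass $\sum_{R\in\mathcal C_Q}\ell(R)^q\le\ell(Q)^q$.

If a non-admissible child of $Q$ contains a point $y\in F$, put $\mathcal C_Q=\{Q\}$, $w_Q=\ell(Q)^q\delta_y$. Otherwise add up the measures of the children which meet $F$. If the resulting mass is at most $\ell(Q)^q$, keep this sum and unite the families of the children. If not, put $\mathcal C_Q=\{Q\}$ and scale the sum down to the mass $\ell(Q)^q$.

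Let $\{Q_j\}$ and $w$ be obtained by uniting the families and adding the measures over the at most four squares of side $\ell_0$. By the construction, $\sum_{Q_j\subset R}\ell(Q_j)^q\le4\ell(R)^q$ for every dyadic $R$, and $w(R)\le4\ell(R)^q$ for every admissible $R$. A disk $D(x,t)$ with $x\in E$ is covered by at most nine admissible squares with side in $[t,2t)$, so $w$ is a Frostman measure. It remains to enclose $Q_j$ in a disk of radius $t_j=3\ell(Q_j)$ centered on $E$.
\end{proof}

\section{Bounds for subharmonic minorants}

In this section $\rho$ is a regularization of $d$, and $D_i$ are the cells of $d$, with $d_i=d(b_i)$. Given an open set $U$, let $\p$ be the greatest subharmonic minorant of $\rho^q$ in $U$, so that $0\le\p\le h_U$. The first part of the next lemma is standard in the theory of the obstacle problem.

\begin{lemma}\label{lobst}
The function $\p$ is continuous, $0\le\Delta\p\le Cd^{q-2}$ in $U\setminus E$, and $\p$ is harmonic in $G:=\{z\in U:\p(z)<\rho^q(z)\}$. Moreover, there is $\eta=\eta(q)>0$ such that for each $y\in\O\setminus G$ with $D(y,4d(y))\subset U$
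\begin{equation}\label{rado}
\Delta\p(W_y)\ge\eta\,d^q(y),\qquad W_y:=\{z\in D(y,2d(y)):\ d(z)\ge\eta d(y)\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta\rho^q\le4k$, $k\ge0$, on a closed disk $\ovl{D(y,s)}\subset U\setminus E$, and let $v$ be the Poisson integral of $\p$ in this disk plus $k(|z-y|^2-s^2)$. Then $v\le\rho^q$ by the maximum principle. Replacing $\p$ with $\max(\p,v)$ in the disk we get a subharmonic minorant of $\rho^q$, so $v(y)\le\p(y)$. Hence the circular mean of $\p$ exceeds $\p(y)$ by at most $ks^2$, which gives $\Delta\p\le Cd^{q-2}$. In particular, $\p\in C^1(U\setminus E)$, and $0\le\p\le d^q$ gives continuity on $E$. Poisson modification in small disks shows that $\p$ is harmonic in $G$.

To prove \eqref{rado}, normalize $y=0$, $d(y)=1$. The interior gradient estimate in $D(z,d(z)/2)$ yields
\begin{equation}\label{grad}
0\le\p\le d^q,\qquad|\nabla\p|\le Cd^{q-1}\quad\text{in }D(0,2),\qquad\p(0)\ge c .
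\end{equation}
Suppose that \eqref{rado} fails with $\eta=1/n$ for some sets $E_n$, $U_n$, $n=1,2,\dots$. Along a subsequence, the distance functions and the minorants converge uniformly in $D(0,2)$ to $d_*$ and $\p_*$. The limit $\p_*$ is harmonic on $\{d_*>0\}$, and the pair $\p_*,d_*$ satisfies \eqref{grad}. As $q>1$, it follows that $\p_*\in C^1$, with zero gradient on $\{d_*=0\}$. So $\partial\p_*$ is continuous in $D(0,2)$ and analytic off its zero set. By Rad\'o's theorem \cite[Chapter 12]{rud} it is analytic, that is, $\p_*$ is harmonic in $D(0,2)$. But $\p_*\ge0$, $\p_*(0)>0$, and $\p_*$ vanishes at a point of the unit circle, a contradiction.
\end{proof}

We now sweep the eigenvalues out of $G$ and place a net on the support of the swept measure. Write $p_\nu(z)=\int\log|z-\zeta|\,\nu(d\zeta)$.

\begin{lemma}\label{lnet}
Let $U$ be a finite union of disks $U_j=D(x_j,t_j)$, $x_j\in E$, and $M=\sum t_j^q$. Let $\L$ be a sequence in $U\setminus E$ with $\sum h_U(\l)<\infty$, and $0<\gamma<1$. Then there is a set $X_0\subset\O\setminus\L$ with
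\begin{equation}\label{netcost}
\sum_{a\in X_0}d^q(a)\le C\gamma^{-2}\Big(M+\sum_{\l\in\L}h_U(\l)\Big)
\end{equation}
and the following property. For each finite part $\L'$ of $\L$ and $0<\e\le\min t_j$ there is a measure $\nu\ge0$ of mass $\#\L'$, with compact support and bounded density, such that
\begin{itemize}
\item[(a)] $u(z):=p_\nu(z)-\sum_{\l\in\L'}\log|z-\l|$ is nonnegative and vanishes outside $\bigcup2U_j$;
\item[(b)] if $z\in\supp\nu$ and $d(z)>2\e$, then for some $\tau\le d(z)/100$ the density of $\nu$ is at most $\tau^{-2}$ in $D(z,\tau)$, and $D(z,\gamma\tau)$ meets $X_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $S=\ovl U\setminus G$. Call a cell $D_i$ {\it marked} if $20D_i$ contains a point $y_i\in S$. Then $d(y_i)\asymp d_i$.

\step1 We show that
\begin{equation}\label{marked}
\sum_{\text{marked}}d_i^q\le CM .
\end{equation}
Fix $j$, put $\delta(z)=(t_j-|z-x_j|)_+$, and consider the cells with $y_i\in\ovl U_j$. Those with $\delta(y_i)\le5d(y_i)$ contribute at most $Ct_j^q$ by \eqref{count}. To the others \eqref{rado} applies. The corresponding sets $W_{y_i}$ have bounded overlap and lie in $Z=\{z\in U_j:d(z)\le\delta(z)\}$, so these cells contribute at most $C\Delta\p(Z)$. If a cell of the function $\delta$ with center $b$ meets $Z$, then $\p\le C\delta^q(b)$ on its double. By \eqref{mass} and \eqref{count}, $\Delta\p(Z)\le Ct_j^q$, and \eqref{marked} follows.

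\step2 Let $\omega_\l$ be the harmonic measure of $G$ at $\l$, with $\omega_\l=\delta_\l$ for $\l\notin G$. It is supported on $S$. At each regular point $\zeta\in\partial U$ the function $\p$ has the limit $\rho^q(\zeta)$. Indeed, if $h$ solves the Dirichlet problem in $U$ with data $|\cdot-\zeta|$, then $h\ge|\cdot-\zeta|$, so $\rho^q(\zeta)-kh$ is a harmonic minorant of $\rho^q$ for large $k$. Irregular points form a polar set, and therefore (see \cite[Section 4.2]{ran}) $\p(\l)=\int\rho^q\,d\omega_\l$. Thus $\nu_0:=\sum_{\l\in\L}\omega_\l$ satisfies
\begin{equation}\label{nu0}
\int d^q\,d\nu_0\le C\sum_{\l\in\L}h_U(\l).
\end{equation}
For each marked cell put $\tau_i=c_0d_i(1+\nu_0(20D_i))^{-1/2}$, with a small absolute $c_0$, and choose in $D_i\setminus\L$ a $\gamma\tau_i$-net for $D_i$ of at most $C\gamma^{-2}(1+\nu_0(20D_i))$ points. Let $X_0$ be the union of these nets. Then \eqref{netcost} follows from \eqref{marked} and \eqref{nu0}.

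\step3 We obtain $\nu$ from $\sum_{\l\in\L'}\omega_\l$ by spreading the mass at each point $y$ uniformly over the disk of radius $\max(d(y),\e)/10$ centered at $y$. Both the passage from $\delta_\l$ to $\omega_\l$ and the spreading can only increase the potential, and neither changes it outside $\bigcup2U_j$. This is (a). Let $z\in D_i\cap\supp\nu$, $d(z)>2\e$. A point $y$ whose disk meets $2D_i$ has $d(y)>\e$ and lies in $20D_i$. So $D_i$ is marked, and the density of $\nu$ in $2D_i$ is at most $C\nu_0(20D_i)d_i^{-2}$. Hence (b) holds with $\tau=\tau_i$.
\end{proof}

The net will be used through the following observation.

\begin{lemma}\label{lloc}
For each $k>0$ there is $\gamma(k)\in(0,1)$ with the following property. Let $v=\log|F|+\psi$ in $D(z,\tau)$, where $F$ is analytic, $|\Delta\psi|\le k\tau^{-2}$, and $v\le v(z)+k$. Then $v\ge v(z)-2k-1$ in $D(z,\gamma(k)\tau)$.
\end{lemma}
\begin{proof}
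By \eqref{gauge} we may assume $|\psi|\le k$. Then $|F|\le e^{3k}|F(z)|$, and the Schwarz lemma gives $|F|\ge|F(z)|/2$ in $D(z,e^{-3k}\tau/4)$.
\end{proof}

\section{Proof of the main result}

Let $A_0$ be normal, $\s(A_0)\subset E$, $B\in\cS_q$. For $z\in\O$ put
$$R(z)=(A_0-z)^{-1},\qquad S_z=|A_0-z|^{-1/2},\qquad K(z)=S_zBS_z ,$$
and let $n(s,K)$ be the number of singular values of $K$ exceeding $s$. We start with a Cwikel-type bound, proved by the method of \cite{rum,fra}.

\begin{lemma}\label{lclr}
For every Frostman measure $w$ and $s>0$
$$\int n(s,K(z))\,w(dz)\le Cs^{-q}\|B\|_q^q .$$
\end{lemma}
\begin{proof}
Splitting $B$ into four positive operators and using Ky Fan's inequality and scaling, we may assume that $s=1$ and $B=\sum\beta_k\langle\cdot,e_k\rangle e_k$, where $\beta_k\ge0$ and $\{e_k\}$ is an orthonormal basis. Let $P_z$ be the spectral projection of $K(z)$ for $(1,\infty)$, and
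$$I:=\int\tr P_z\,w(dz)<\infty,\qquad\varrho_k:=\int\|P_zS_ze_k\|^2\,w(dz).$$
Since $\tr P_z\le\tr P_zK(z)P_z$, we have $I\le\sum\beta_k\varrho_k$.

Let $\Pi_{z,t}$ be the spectral projection of $A_0$ for $D(z,t)$. As $\int_0^\infty(1-\Pi_{z,t})\,dt=S_z^{-2}$,
$$I=\sum_k\int_0^\infty dt\int\|P_zS_z(1-\Pi_{z,t})e_k\|^2\,w(dz).$$
By the spectral theorem,
$$\int\|P_zS_z\Pi_{z,t}e_k\|^2\,w(dz)\le\sup_{x\in E}\int_{D(x,t)}\frac{w(dz)}{|z-x|}\le Ct^{q-1}.$$
So the inner integral in the formula for $I$ is at least $\varrho_k/4$ when $t^{q-1}\le c\varrho_k$, and $I\ge c\sum\varrho_k^{q/(q-1)}$. H\"older's inequality now gives $I\le C\|B\|_qI^{1-1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(i)}]
Let $g_\zeta(z)=\det_{\lceil q\rceil}(1+\zeta BR(z))$ be the regularized perturbation determinant \cite[Chapter IV]{gk}. It is analytic in $(\zeta,z)\in\C\times\O$. In each component of $\O$ where $g_1\not\equiv0$, the zeros of $g_1$ are the eigenvalues of $A_0+B$, with multiplicities. Let $P(\zeta)=3/|\zeta-1|^2\le3$ be the Poisson kernel of $D(0,2)$ at the point $1$. In these components put
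$$v(z):=\log|g_1(z)|+\int_{|\zeta|=2}\log|g_\zeta(z)|\,(3-P(\zeta))\,\frac{|d\zeta|}{4\pi},$$
and put $v=0$ in the others. Then $v$ is subharmonic, and $\Delta v\ge\Delta\log|g_1|$ where $g_1\not\equiv0$.

Write $g_\zeta(z)$ as the product over the eigenvalues $\mu_j$ of $BR(z)$. A factor whose log-modulus is harmonic in $|\zeta|\le2$ and vanishes at $\zeta=0$ contributes nothing to $v$. This applies to the regularizing exponentials, and to $1+\zeta\mu_j$ if $|\mu_j|<1/2$. In general, $\log|1+\mu_j|$ is at most the Poisson integral of $\log|1+\zeta\mu_j|$, so $1+\zeta\mu_j$ contributes at most $3\log^+(2|\mu_j|)$. Since $A_0$ is normal, the nonzero $\mu_j$ are the eigenvalues of the product of $K(z)$ and a unitary operator. By Weyl's inequality,
\begin{equation}\label{vb}
v(z)=0\ \text{ if }\ \|K(z)\|<\tfrac12,\qquad v(z)\le3\int_{1/2}^\infty n(s,K(z))\,\frac{ds}s .
\end{equation}

Let $0<\e<\min_\L d$. The set $F=\{z:d(z)\ge\e,\ \|K(z)\|\ge1/2\}$ is compact and contains $\L$. Cover it by the disks $U_j$ of Lemma \ref{lcover}. Lemma \ref{lclr} with $s=1/4$ gives $\sum t_j^q\le C\|B\|_q^q$. Put $U=\bigcup5U_j$. Mollifying $(h_U-2\e^q)_+$ at a sufficiently small scale, we get a smooth subharmonic function $\psi$ on $U'=\bigcup4U_j$ which vanishes near $\{d\le\e\}$ and satisfies
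$$(h_U-2\e^q)_+\le\psi\le d^q .$$

We claim that $w=1_F\Delta\psi\,m$ is a Frostman measure. Let $x\in E$. If $D(x,t)$ meets some $U_j$ with $t_j>t$, then $D(x,2t)\subset U'$, and $w(D(x,t))\le Ct^q$ by \eqref{mass}. Otherwise the same bound follows from $w(U_j)\le Ct_j^q$ and \eqref{pack}.

If $g_1\equiv0$ in a component $O$ of $\O$, then $O\cap\{d\ge\e\}$ is a compact subset of $F$, and $\psi$ vanishes on it by the maximum principle. So the points of $\L$ in $O$ do not contribute to $\sum\psi(\l)$. Take $0\le\chi\in C_c^\infty(U'\cap\O)$ equal to $1$ near $F$. By \eqref{vb} and Lemma \ref{lclr},
$$2\pi\sum_{\l\in\L}\psi(\l)\le\int\chi\psi\,\Delta v=\int v\,\Delta(\chi\psi)\,dm=\int v\,dw\le C\|B\|_q^q .$$
Hence $\cK_q(\L)\le C\|B\|_q^q+2\e^q\,\#\L$, and we let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(ii)}]
Fix a finite union $U\supset\L$ of disks $U_j=D(x_j,t_j)$, $x_j\in E$, and put $M=\sum t_j^q$, $M_1=M+\sum h_U(\l)$. Since $\cK_q(\L)>0$, it suffices to construct $B$ with $\|B\|_q^q\le CM_1$.

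\step1 We may assume that the points of $\L$ are distinct. Indeed, $h_U$ is upper semicontinuous, and a small displacement of the eigenvalues can be undone by changing the diagonal of a Schur form.

Let $V=\C^\L$, and $(T\alpha)_\l=\l\alpha_\l$. We shall find a Hilbert norm on $V$, a normal operator $N$ whose spectrum is a finite subset of $E$, and an isometry $J$ of $V$ into the space of $N$, such that
\begin{equation}\label{goal}
\|JT-NJ\|_q^q\le CM_1 .
\end{equation}
This is enough. The range of $J$ lies in a finite-dimensional reducing subspace of $N$. As $E\subset\s_{ess}(A_0)$, there is an isometry $J_0$ of this subspace into the space of $A_0$ with $\|A_0J_0-J_0N\|_q$ arbitrarily small. Put $J_1=J_0J$ and $B=(J_1T-A_0J_1)J_1^*$. Then $(A_0+B)J_1=J_1T$ and $\|B\|_q^q\le CM_1$.

For each $j$ take the dyadic squares with side in $[4t_j,8t_j)$ which meet $2U_j$, and keep the maximal squares $Q_k$ of the whole collection. They are disjoint, their sides $\ell_k$ satisfy $\sum\ell_k^q\le CM$, and $\dist(Q_k,E)\le\ell_k$. Put
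$$Y=\bigcup_k\ovl Q_k\supset\bigcup_j2U_j,\qquad r(z)=\min_k\big(\ell_k+\dist(z,Q_k)\big).$$
The function $r$ is $1$-Lipschitz, $r\ge\min t_j$, $d\le3r$, $r(z)/|z|\to1$ at infinity, and $\dist(z,\partial Q_k)\le r(z)\le\ell_k$ on $\ovl Q_k$. From now on $\rho$ is a regularization of $r$, and $D_i$ are the cells of $r$. Call $D_i$ {\it near} if $\dist(b_i,Y)\le r_i/4$, and {\it far} otherwise. By \eqref{count},
\begin{equation}\label{near}
\sum_{\text{near}}r_i^q\le CM .
\end{equation}
Define the collar $Z=\{z:\ r(z)/10\le\dist(z,Y)\le r(z)/5\}$, a nonempty compact set. The finitely many cells which meet $Z$ are near, and for them $\ovl{2D_i}\cap Y=\emptyset$. For a far cell, $\dist(\cdot,Y)>r/5$ on $4D_i$.

\step2 Fix $L=L(q)\ge\max\{2000,2(q+1)^2\}$ so large that $b:=L\rho^{-2}\ge2|\Delta\rho^q|/\rho^q$. Take a real $\Phi\in C^\infty(\C)$ with $\Delta\Phi=b$, and put
$$\cD=e^{\Phi}\,\bar\partial\,e^{-\Phi},\qquad\cD^*=-e^{-\Phi}\,\partial\,e^{\Phi}.$$
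Then $4\cD^*\cD=(i\nabla+\mathbf a)^2+b$ with $\mathbf a=(\Phi_y,-\Phi_x)$. Below, $\|\cdot\|$ applied to a function is the norm of $L^2(m)$. The space $C_c^\infty$ is dense in $\cW=\{f:f/r\in L^2,\ \cD f\in L^2\}$, by cutting off and mollifying. Hence
\begin{equation}\label{hor}
\|f/r\|\le\|\cD f\|,\qquad f\in\cW .
\end{equation}
So $\cD\cW$ is closed, and $L^2=\cD\cW\oplus\ker\cD^*$. For smooth $f$, Kato's inequality \cite{kat72} gives
\begin{equation}\label{ki}
\Delta|f|\ge b|f|-4|\cD^*\cD f| .
\end{equation}

Given $\alpha\in V$, put $f^0_\alpha=\sum_\l\alpha_\l\chi_\l e^{\Phi-\Phi(\l)}/(\pi(z-\l))$, where $\chi_\l\in C_c^\infty$ equals $1$ near $\l$. Then $\sum\alpha_\l\delta_\l-\cD f_\alpha^0\in C_c^\infty$. Decomposing this function, we get unique $f=f_\alpha\in f_\alpha^0+\cW$ and $g=g_\alpha\in L^2$, linear in $\alpha$, such that
\begin{equation}\label{dec}
\sum_\l\alpha_\l\delta_\l=\cD f+g,\qquad\cD^*g=0 .
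\end{equation}
By ellipticity, $g$ and $f-f^0_\alpha$ are smooth.

By \eqref{gauge}, in each disk $D(z,r(z)/2)$ there is an analytic $p$ with $|e^{\Phi-p}|\asymp1$, and $\bar ge^{\Phi-p}$ is analytic there. In particular,
\begin{equation}\label{gmean}
|g(z)|\le Ct^{-1}\|g\|_{L^2(D(z,t))},\qquad t\le r(z)/2 .
\end{equation}
For a real cutoff $\chi$ supported off $\L$ we have $\|\chi g\|^2=-\langle f,\cD^*(\chi^2g)\rangle\le2\|f\,\partial\chi\|\,\|\chi g\|$, whence
\begin{equation}\label{cacc}
\|g\|_{L^2(2D_i)}\le C\sup\nolimits_{3D_i}|f|,\qquad\text{if }3D_i\cap\L=\emptyset .
\end{equation}
Off $\L$ we have $\Delta|f|\ge b|f|$. Since $f/r$ is square integrable near infinity, $f\to0$ there. As $b\ge(q+1)^2|z|^{-2}$ for large $|z|$, the maximum principle gives $f=O(|z|^{-q-1})$. By \eqref{cacc}, $zg\in L^2$, and so $z(f-f^0_\alpha)\in\cW$.

Write $zg=\cD e+g'$, where $e\in\cW$ and $\cD^*g'=0$. Multiply \eqref{dec} by $z$, which commutes with $\cD$. Uniqueness yields
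\begin{equation}\label{shift}
g_{T\alpha}=zg_\alpha-\cD e,\qquad f_{T\alpha}=zf_\alpha+e .
\end{equation}
Here $\cD^*\cD e=\cD^*(zg)=-g$. Thus $e$ is smooth, $\|\cD e\|^2\le\|rg\|\,\|e/r\|$, and by \eqref{hor}
\begin{equation}\label{eb}
\|e/r\|\le\|\cD e\|\le\|rg\| .
\end{equation}

\step3 Apply Lemma \ref{lnet} with $\L'=\L$, a constant $\gamma=\gamma(q)$ specified below, and $\e\le\min t_j$ so small that $2\e<\min_\L d$ and $\e^q\,\#\L\le M$. We get $X_0$, $\nu$ and $u$. The set $X=X_0\cup\{d\le2\e\}$ is compact and disjoint from $\L$. Put
$$\theta_z(x)=\frac{r^2(z)\,r^2(x)}{(r(z)+r(x)+|z-x|)^4}\le1 .$$
We claim that for all $\alpha\in V$
\begin{equation}\label{maxp}
|f(z)|\le C\|g\|+C\max\nolimits_X\theta_z|f|,\qquad z\notin Y .
\end{equation}

Let $\Theta(x)=\prod_\l(x-\l)$. The function $\theta_z|f|e^{-u}=\theta_z|f\Theta|e^{-p_\nu}$ is continuous and tends to $0$ at infinity. Let $z_0$ be its maximum point, and normalize $\alpha\ne0$ so that $|f|e^{-u}=1$ at $z_0$. As $u(z)=0$ and $\theta_z(z)=1/16$, we have $|f(z)|\le16\theta_z(z_0)\le16$. So \eqref{maxp} needs a proof only when $\|g\|\le\eta$, where $\eta=\eta(q)>0$ may be taken as small as we please.

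Put $s=r(z_0)/8$, $D=D(z_0,s)$. On $2D$ we have $\theta_z\ge\theta_z(z_0)/9$, and so $|f|e^{-u}\le9$. Let $f_1$ be $e^{\Phi-p}$ times the convolution of $-ge^{p-\Phi}1_{2D}$ with $1/(\pi x)$, where $p$ is chosen for $D(z_0,r(z_0)/2)$. Then $\cD f_1=-g$ in $2D$, and $|f_1|\le C\eta\le1/2$ there by \eqref{gmean}. The function $F=(f-f_1)\Theta e^{-\Phi}$ is analytic in $2D$. Since $u\ge0$,
$$v:=\log|f-f_1|-u=\log|F|+\Phi-p_\nu$$
satisfies $v(z_0)\ge-\log2$ and $v\le\log10\le v(z_0)+3$ in $2D$.

Therefore $v-4|x-z_0|^2/s^2$ attains its maximum over $\ovl D$ at an interior point $z_1$, and $v(z_1)\ge v(z_0)$. Off $\supp\nu$ the Laplacian of this function is at least $L/(9s)^2-16/s^2>0$. Hence $z_1\in\supp\nu$. If $d(z_1)\le2\e$, put $a=z_1$. Otherwise take $\tau$ from Lemma \ref{lnet}(b). Then $\tau\le3r(z_1)/100<s$, and $|\Delta(\Phi-p_\nu)|\le k\tau^{-2}$ in $D(z_1,\tau)$ with some $k=k(q)\ge3$. With the choice $\gamma=\gamma(k)$, Lemma \ref{lloc} gives a point $a\in X_0\cap2D$ with $v(a)\ge-C$.

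In both cases $a\in X\cap2D$ and $|f(a)-f_1(a)|\ge e^{v(a)}\ge c$, with $c$ independent of $\eta$. For small $\eta$ we get $\theta_z(a)|f(a)|\ge c\,\theta_z(z_0)/18$, and \eqref{maxp} follows.

\step4 We define the norm. By \eqref{maxp}, the Hahn--Banach theorem in $L^2\oplus C(X)$ and the Schwarz inequality, for each $z\notin Y$ there is a probability measure $\s_z$ on $X$ such that
$$|f_\alpha(z)|^2\le C\|g_\alpha\|^2+C\int|f_\alpha|^2\,\theta_z\,d\s_z,\qquad\alpha\in V .$$
Let $D_i$ meet $Z$. By subharmonicity, $\sup_{D_i}|f_\alpha|^2$ is at most four times the mean of $|f_\alpha|^2$ over $2D_i$. As $\dim V<\infty$, this mean, viewed as a Hermitian form in $\alpha$, is a finite convex combination of the forms $|f_\alpha(z)|^2$, $z\in\ovl{2D_i}$. Let $\s^i$ be the same combination of the measures $\theta_z\s_z$. Put $\s=\sum_i\s^i$ and
$$J\alpha:=(g_\alpha,f_\alpha|_X)\in L^2(m)\oplus L^2(\s).$$
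Then
\begin{equation}\label{collar}
|f_\alpha(z)|\le C\|J\alpha\|,\qquad z\in Z ,
\end{equation}
and for every cell $D_k$
\begin{equation}\label{carl}
\s(D_k)\le C\sum_i\theta_{b_i}(b_k)\le C\int\frac{r_k^2\,m(dz)}{(r_k+|z-b_k|)^4}\le C .
\end{equation}
If $J\alpha=0$, then $f_\alpha e^{-\Phi}$ is meromorphic in $\C$ and vanishes on the infinite compact set $Z$, so $\alpha=0$. We equip $V$ with the norm $\|J\alpha\|$.

\step5 We show that the operator $\mathcal G:V\to L^2(m)$, $\mathcal G\alpha=rg_\alpha$, satisfies
\begin{equation}\label{G}
\|\mathcal G\|_q^q\le CM .
\end{equation}
For $z\notin\L$ let $\mathfrak n(z)$ be the norm of the functional $\alpha\mapsto f_\alpha(z)$. It is a fixed multiple of the mean of $|f_\alpha(z)|$ over the unit sphere of $V$. Hence $\Delta\mathfrak n\ge b\,\mathfrak n$, and $\mathfrak n=O(|z|^{-q-1})$ at infinity. The partition of unity provides a smooth $\chi$, $0\le\chi\le1$, such that $\chi=0$ where $\dist(\cdot,Y)\le r/10$, $\chi=1$ where $\dist(\cdot,Y)\ge r/5$, and $r|\nabla\chi|+r^2|\nabla^2\chi|\le C$. By the choice of $L$,
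$$\int b\,\mathfrak n\chi\rho^q\,dm\le\int\mathfrak n\,\Delta(\chi\rho^q)\,dm\le\frac12\int b\,\mathfrak n\chi\rho^q\,dm+C\int_Z\mathfrak n\,r^{q-2}\,dm .$$
The decay of $\mathfrak n$ justifies the integration by parts and makes all terms finite. With \eqref{collar} and \eqref{near} we obtain
\begin{equation}\label{far}
\int\mathfrak n\chi r^{q-2}\,dm\le CM .
\end{equation}

Split $\C$ into disjoint Borel sets $D_i'\subset D_i$, and put $\mathcal G_i\alpha=1_{D_i'}g_\alpha$. The restriction from the Bergman space of $2D_i$ to $L^2(D_i)$ has singular values $2^{-n}$, $n\ge1$. Since $\bar ge^{\Phi-p}$ is analytic,
$$\|\mathcal G_i\|_1\le C\sup\nolimits_{\|\alpha\|\le1}\|g_\alpha\|_{L^2(2D_i)} .$$
For near cells we bound this by $C$. For far cells it is at most $Cr_i^{-2}\int_{4D_i}\mathfrak n\,dm$, by \eqref{cacc} and subharmonicity of $\mathfrak n$, and $\chi=1$ on $4D_i$. So $\sum r_i^q\|\mathcal G_i\|_1\le CM$ by \eqref{near} and \eqref{far}. Each finite sum $\sum r_i^{q\zeta}\mathcal G_i$ has operator norm at most $1$ for $\Re\zeta=0$, and trace norm at most $CM$ for $\Re\zeta=1$. Complex interpolation at $\zeta=1/q$ gives $\|\sum r_i\mathcal G_i\|_q^q\le CM$, which implies \eqref{G}.

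\step6 Let $e$ be as in \eqref{shift}. By \eqref{ki}, $\Delta|e|\ge-4|g|$. The mean value inequality and \eqref{gmean} give
$$\sup\nolimits_{D_i}|e|^2\le C\int_{3D_i}\big(|e/r|^2+|rg|^2\big)\,dm .$$
So $\int|e|^2d\s\le C\|rg\|^2$ by \eqref{carl} and \eqref{eb}. Thus $\|JT\alpha-zJ\alpha\|\le C\|\mathcal G\alpha\|$.

Choose a Borel map $\xi:\C\to E$ with finitely many values and $|z-\xi(z)|\le d(z)+\e$. Let $N$ be the multiplication by $\xi$ in $L^2(m)\oplus L^2(\s)$. In the first component, $\|(z-\xi)g_\alpha\|\le4\|\mathcal G\alpha\|$. In the second, the multiplication by $z-\xi$ is the orthogonal sum of a diagonal matrix with entries of modulus at most $2d(a)$, $a\in X_0$, and an operator of norm at most $3\e$. Therefore
$$\|JT-NJ\|_q^q\le C\Big(\|\mathcal G\|_q^q+\sum_{a\in X_0}d^q(a)+\e^q\dim V\Big)\le CM_1$$
by \eqref{G} and \eqref{netcost}. This is \eqref{goal}.
\end{proof}

\section{Applications to the description of discrete spectra}

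In this section $\O$ is connected, and the constants may depend on $E$ and $\L$. For compact $B$ the spectrum of $A_0+B$ in $\O$ is then discrete.

We need one property of $H_q$. Assume, after a translation, that $0\in E\subset\ovl{D(0,a)}$, $a>0$. Then
\begin{equation}\label{glue}
H_q\ge(|z|-a)_+^q,\qquad h_U\le2^qH_q\quad\text{in }U=D(0,3a).
\end{equation}
Indeed, $(|z|-a)_+^q$ is a subharmonic minorant of $d^q$, and it majorizes $2^{-q}|z|^q\ge2^{-q}h_U$ for $2a\le|z|<3a$. So its maximum with $2^{-q}h_U$ extends to a subharmonic minorant of $d^q$ in $\C$.

\begin{proof}[Proof of Theorem \ref{t2}]
Since $h_U\ge H_q$, Theorem \ref{t1}(i) gives
\begin{equation}\label{nec}
\sum_{\l\in\s_d(A_0+B)}H_q(\l)\le C_q\|B\|_q^q ,
\end{equation}
so \eqref{bl} is necessary. Assume now \eqref{bl}.

\step1 By \eqref{glue}, $\L$ is bounded, and $\sum h_U(\l)<\infty$ for a disk $U=D(0,3a)\supset\L$. Take $X_0$ from Lemma \ref{lnet} with $\gamma=\gamma(2\pi)$. The set $X=E\cup X_0$ is compact. Let $f=P/\Theta\not\equiv0$, where $\Theta=\prod_{\l\in\L'}(z-\l)$ for a finite part $\L'$ of $\L$, and $\deg P<\deg\Theta$. For small $\e$, the function $\log|f|-u=\log|P|-p_\nu$ tends to $-\infty$ at infinity and is subharmonic off $\supp\nu$, so it attains its maximum on $\supp\nu$. By Lemmas \ref{lnet} and \ref{lloc},
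$$\max_{|z|=7a}|f|\le\max_\C|f|e^{-u}\le C\max_{X_0\cup\{d\le2\e\}}|f| .$$
Letting $\e\to0$ we get $|\lim_{z\to\infty}zf(z)|\le C\max_X|f|$, with $C$ independent of $\L'$. By the Hahn--Banach theorem there is a complex measure $\beta$ on $X$ with $\int f\,d\beta=\lim zf(z)$ for all such $f$. For $f=(z-\l)^{-k}$ this says that
$$g_0:=1+\widehat\beta,\qquad\widehat\beta(z):=\int\frac{\beta(dx)}{z-x},$$
vanishes on $\L$, with multiplicities.

In $L^2(|\beta|)$ put $Ah=xh-(\int h\,d\beta)\mathbf1$. The perturbation determinant of $A$ with respect to the multiplication by $x$ is $g_0$. By the Weinstein--Aronszajn formula \cite[Section IV.6]{Kato}, the eigenvalues of $A$ in $\O$ are exactly the zeros of the meromorphic function $g_0$. Let $A_0$ be the multiplication by $\xi(x)$, a point of $E$ nearest to $x$. Then $A-A_0\in\cS_q$ by \eqref{netcost}. Adding to both operators a normal direct summand with spectrum and essential spectrum $E$, we obtain the first statement.

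\step2 Let $q\ge2$ or $q>\kappa(E)$. We replace $g_0$ with a function of the same form whose {\it extra} zeros $\l'$ in $\O$, those in excess of $\L$, satisfy $\sum d^q(\l')<\infty$.

Let $\L_n$ consist of the first $n$ terms of $\L$, and $\O_0=\{0<d<1\}$. Among the functions $g=\alpha+\widehat\beta$ which vanish on $\L_n$, where $\alpha\in\C$, $\beta$ is a measure on $X$, and $|\alpha|+\|\beta\|\le1$, maximize
$$I(g)=\log|\alpha|+\frac1{m(\O_0)}\int_{\O_0}\log|g|\,dm .$$
These functions are bounded in $L^1(\O_0)$, so $\log^+|g|$ is uniformly integrable. By weak-$*$ compactness and Fatou's lemma there is a maximizer $g_n=\alpha_n+\widehat\beta_n$. The finitely many linear conditions can be met with $\alpha\ne0$ and $\beta$ of finite support, so $I(g_n)$ is finite. Let $cg_0$, $c>0$, be an admissible multiple of $g_0$. Comparing $g_n$ with $(g_n+\zeta cg_0)/2$ and averaging over $|\zeta|=1$, we find $|\alpha_n|\ge c/4$.

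Let $R$ be a rational function, $R(\infty)=0$, whose poles, with multiplicities, are among the zeros of $g_n$ in $\O$ in excess of $\L_n$. Partial fractions show that $Rg_n=\widehat{R\beta_n}$. Comparing $g_n$ with the normalized function $(1+\zeta R)g_n$ and averaging over $|\zeta|=1$, we get
\begin{equation}\label{var}
\int_{\O_0}\log^+|R|\,dm\le C\int|R|\,d|\beta_n| .
\end{equation}
Take a cell $D_i$ of $d$ with $d_i<1/2$. Let $\l'_1,\dots,\l'_k$ be the excess zeros of $g_n$ in $D_i$, and $a_1,\dots,a_l$ the atoms of $\beta_n$ in $50D_i$. Suppose that $k\ge C_0(l+3)$, with a large absolute $C_0$, and put
$$R(z)=\prod_{j\le l}\frac{z-a_j}{d_i}\ \prod_{j\le k}\frac{d_i}{10(z-\l'_j)} .$$
The mean of $\log|R|$ over $D_i$ is at least $k\log5-Cl\ge1$. On the other hand, $R(a_j)=0$, and $|R(x)|\le4^{-k}(d_i/|x-b_i|)^3$ outside $50D_i$. So \eqref{var} gives $4^k\le C\inf_{D_i}\beta_n^*$, where $\beta_n^*$ is the Hardy--Littlewood maximal function of $|\beta_n|$. In all cases, then, $k\le C(1+l+\inf_{D_i}\log^+\beta_n^*)$, and
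$$\sum_{d(\l')<1/4}d^q(\l')\le C\sum_{a\in X_0}d^q(a)+C\int_{\O_0}d^{q-2}(1+\log^+\beta_n^*)\,dm .$$
By the weak type inequality, $\log^+\beta_n^*$ is bounded in $L^s(\O_0)$ for each $s<\infty$. Our assumption on $q$ gives $d^{q-2}\in L^{1+\delta}(\O_0)$ for some $\delta>0$. Hence the right hand side is bounded in $n$.

Pass to a weak-$*$ limit $g=\alpha+\widehat\beta$ along a subsequence. Then $\alpha\ne0$, and $g$ vanishes on $\L$. By Hurwitz's theorem, applied to $(z-a)g_n$ near each $a\in X_0$, the same bound holds for the extra zeros of $g$. Only finitely many zeros have $d\ge1/4$. So $g/\alpha$ is as required, and we build $A_0$ and $A$ from it as in Step 1.

\step3 We remove the extra eigenvalues $\l'_1,\l'_2,\dots$. Choose orthonormal vectors $e_k$ so that, for each $k$, the span of $e_1,\dots,e_k$ is invariant for $A$, with eigenvalues $\l'_1,\dots,\l'_k$. Put
$$B_k=\sum_{j\le k}(\xi(\l'_j)-\l'_j)\langle\cdot,e_j\rangle e_j .$$
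By the block triangular form, the eigenvalues of $A+B_k$ in $\O$ are $\L$ and the $\l'_j$ with $j>k$. The operators $B_k$ converge in $\cS_q$ to some $B'$. The spectrum of $A+B'$ in $\O$ is discrete, and by continuity of Riesz projections it equals $\L$, with multiplicities. As $\s_{ess}(A+B')=E$, we have $\s_d(A+B')=\L$.

Finally, by Voiculescu's theorem \cite{voi}, each normal operator is a diagonal operator plus one from $\cS_2$. If $\s(A_0)=\s_{ess}(A_0)=E$, the diagonal entries $\mu_j$, with basis vectors $e_j$, can be moved into $E$ at a cost in $\cS_2$, because $d(\mu_j)\le\|(A_0-\mu_j)e_j\|$. Every point of $E$ is a cluster point of the entries, and two such sequences in $E$ can be matched bijectively with summable differences. So all such $A_0$ are unitarily equivalent modulo $\cS_2$, which proves the last statement.
\end{proof}

\begin{corollary}\label{cor}
Let $\O$ be connected.
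\begin{itemize}
\item[(a)] Let $A_0$ be normal, $\s(A_0)=\s_{ess}(A_0)=E$, and let $W\ge0$ be a function on $\O$. The bound $\sum_{\l\in\s_d(A_0+B)}W(\l)\le C\|B\|_q^q$ holds with some $C$ for all $B\in\cS_q$ if and only if $W\le C'H_q$ for some $C'$. In particular, \eqref{kato} holds with $p=q$ if and only if $d^q$ is comparable to a subharmonic function in $\C$.
\item[(b)] Let $p>0$. The series in \eqref{kato} converges for all $\cS_q$-perturbations of all normal operators with spectrum $E$ if and only if $d^p\le CH_q$ on $\{d\le1\}$ for some $C$.
\end{itemize}
\end{corollary}
\begin{proof}
Both conditions are sufficient by \eqref{nec}. For necessity in (a), apply Theorem \ref{t1}(ii) to a point $z$ repeated $n$ times. By \eqref{glue} with $a$ large, $nW(z)\le C(a^q+nH_q(z))$, and we let $n\to\infty$. If the condition in (b) fails, choose $z_n$ with $0<d(z_n)\le1$ and $H_q(z_n)\le2^{-n}d^p(z_n)$. Repeat $z_n$ exactly $\lceil d^{-p}(z_n)\rceil$ times and apply Theorem \ref{t2}.
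\end{proof}

{\bf Example 1}. Let $E=\{z:z^n=1\}$, and let $\L$ be the origin repeated $k$ times. The function $(n^{-1}\log(1+|z^n-1|))^q$ is a subharmonic minorant of $d^q$, because $1+|z^n-1|\le(1+d)^n$. For $U=D(1,3)$ the maximum principle in the unit disk gives $h_U(0)\le(\pi/n)^q$. Any admissible disk which contains the origin has radius greater than $1$. Hence
$$\cK_q(\L)\asymp1+kn^{-q}$$
uniformly in $k$ and $n$. So both terms in the definition of the cost are needed. When the eigenvalues of $A_0$ have infinite multiplicity, about $n^q$ of them can be moved to the origin at a bounded cost, and no more.

\smallskip
{\bf Example 2}. Let $E$ be $r$-convex, with $\O$ connected. Then $H_q\asymp d^q$, so \eqref{kato} holds with $p=q$, and \eqref{bl} reads $\sum d^q(\l)<\infty$.

To see this, take $\p\le H_q$ from Lemma \ref{lobst} with $U=\C$. Small multiples of $(|z|-a)_+^q$, and of the Green's functions with pole at infinity of smooth domains with closure in $\O\cup\{\infty\}$, extended by zero, are subharmonic minorants of $\rho^q$. So $\p\ge c(\delta)d^q$ on $\{d\ge\delta\}$. Let $d(z)$ be small, and $z\in D(z',r)\subset\O$. The function $(r-|x-z'|)_+^q\le d^q(x)$ is subharmonic for $|x-z'|>r/q$. A small multiple of it lies below $\p$ on the circle $|x-z'|=r/q$, and hence, by maximality of $\p$, outside it. Thus $\p(z_1)\ge cd^q(z)$ at the point $z_1$ obtained by moving $z$ through the distance $d(z)/2$ towards $z'$. By Lemma \ref{lobst}, $0\le\Delta\p\le Cd^{-2}\p$ in $\O$, and Harnack's inequality for Schr\"odinger equations with bounded potentials gives $\p(z)\ge c\p(z_1)$.

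\smallskip
{\bf Example 3}. Let $E=\{te^{\pm i\pi/(2q)}:0\le t\le1\}$, two segments at the angle $\pi/q$. Then
$$H_q(x)\asymp x^q\log^{1-q}(1/x),\qquad x\to0+ .$$
In the sector $|\arg z|<\pi/(2q)$, $|z|<3$, put $F(z)=z^q\log^{1-q}(K/z^q)$ with a large $K$, $\vartheta=q\arg z$, and $s=\log(K/|z|^q)$. We have
$$|F|\asymp|z|^qs^{1-q},\qquad\arg F=\vartheta+(q-1)\arctan(\vartheta/s),$$
and $d\ge c|z|\cos\vartheta$, with the reverse inequality for $|z|\le1$. Where $\Re F>0$ we have $\cos\vartheta\ge c/s$, so $\Re F\le C|z|^q\cos^q\vartheta\le Cd^q$. Hence $c(\Re F)_+$, extended by zero, is a subharmonic minorant of $d^q$ in $D(0,3)$, and \eqref{glue} gives the lower bound. On the boundary of the domain $\{|z|<1,\ |\arg F|<\pi/2-1/s\}$ we have $d^q\le C\Re F$, and the maximum principle gives the upper bound.

Since $\kappa(E)=1$, a sequence $\{\l_n\}\subset(0,1/2)$ is the discrete spectrum of an $\cS_q$-perturbation of a normal operator with spectrum $E$ if and only if $\sum\l_n^q\log^{1-q}(1/\l_n)<\infty$. In particular, \eqref{kato} with $p=q$ fails for this arc.

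\end{document}
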